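# Optimal time enumeration of directed cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that lists all simple cycles of a directed graph with $n$ vertices and $m$ arcs in expected time $O(n+m+L)$, where $L$ is the total length of the cycles. The best previous bound, $O(n+m)$ per cycle, is due to Johnson (1975), and time linear in the input and output was known only for undirected graphs. The algorithm stores the cycles it has listed, so it also uses $O(n+m+L)$ space.

For undirected graphs we build on Fink's method for perfect matchings, in which visited objects pay for trimming and trimmed parts are skipped in constant time. This gives a stronger bound: all cycles, or all $st$-paths, can be visited in constant amortized time and polynomial space.

## 1 Introduction

A *cycle* of a directed graph is a closed walk with no repeated vertex, taken up to rotation. Cycles describe the feedback loops of circuits, programs and biological networks, and listing them is one of the oldest problems in graph algorithms. Throughout, $n$ and $m$ are the numbers of vertices and arcs, $K$ is the number of cycles, and $L$ is the sum of their lengths. All paths are simple.

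**Enumeration.** Counting the paths between two vertices is #P-complete [22], so enumeration algorithms are measured against the amount of output. If every object is written out, the best possible time is linear in the input and output. If objects are given implicitly, one can ask for *constant amortized time* per object. Recent algorithms of this kind handle perfect bipartite matchings [8] and arborescences [11].

**Enumeration of Cycles.** The early algorithms of Tiernan [20] and Weinblatt [23] can take exponential time per cycle. Tarjan [19] achieved $O(nm(K+1))$. Johnson [15] improved this to $O((n+m)(K+1))$ in 1975, and comparable bounds were obtained by Read and Tarjan [17] and by Szwarcfiter and Lauer [18].

In 2013, Birmelé, Ferreira, Grossi, Marino, Pisanti, Rizzi and Sacomoto [3] reached the optimal time $O(n+m+L)$ for undirected graphs. Their algorithm relies on biconnected components, and the directed case has remained open. Recent work [2] still quotes Johnson's bound for it, and we know of no improvement.

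**Our Contributions.** We obtain the optimal time for directed graphs.

**Theorem 1.1.** *All cycles of a directed graph can be listed explicitly, each exactly once, in expected time $O(n+m+L)$ and space $O(n+m+L)$.*

Thus a cycle costs its own length rather than the size of the graph. Since $L\le nK$, the time is at most $O(m+n(K+1))$, which saves a factor $n$ over Johnson's bound in dense graphs.

We use a word RAM whose words can address the memory in use. The output is always correct, and randomness occurs only in hash tables. With an uninitialized address space of size $O((n+m+L)^2)$, the same time bound holds deterministically. Unlike Johnson's algorithm, ours may need space exponential in $n$.

For undirected graphs we go below the explicit output size of [3].

**Theorem 1.2.** *All $N$ cycles of an undirected graph, or all $N$ paths between two given vertices, can be visited deterministically in time $O(n+m+N)$ and space $O(n+m^2)$. Each visited object is given by a binary tree whose leaves are its edges.*

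Some such representation is necessary, for the reason given in [8]. After every edge is subdivided into a path with $k$ edges, any two solutions differ in at least $k$ edges, so an array of edges cannot be updated in constant time.

**Algorithmic Techniques.** Our starting point for undirected graphs is Fink's algorithm [8], which develops the trimming technique of Uno [21]. It trims the parts of an instance where no branching occurs and records them in a shared union-product circuit. The work is paid for by coins that the visited objects supply, distributed by a potential. Theorem 1.2 follows this scheme directly.

In a directed graph, the instances of the recursion cannot be trimmed exactly, because deciding whether an arc lies on some $st$-path is NP-complete [9]. Our directed algorithm has steps that resemble trimming and coins, but they act on different objects. A search runs into a dead end by returning to its own path, and this closes a cycle. We order the search so that this cycle has already been listed. The dead end then *trims one vertex from that stored cycle*, and the coins of that cycle pay for it. The current path is a product of shared segments of stored cycles, so trimmed stretches are skipped in constant time.

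Several other ingredients have earlier sources. Weinblatt [23] already combined previously found cycles, and Szwarcfiter and Lauer [18] find all cycles within one depth-first traversal. Completing a path first and branching off it afterwards is due to Read and Tarjan [17]. Remembering the cause of a failure is standard in constraint solving [6].

**Extensions and Related Problems.** We do not know whether Theorem 1.1 can be achieved in polynomial space, or whether directed cycles admit constant amortized time. The theorem also gives no optimal algorithm for directed $st$-paths alone, since our dead ends are paid for by cycles.

Section 2 describes the directed algorithm, and Sections 3–6 prove its properties. Section 7 treats undirected graphs. The appendix lists the symbols.

## 2 Overview of our algorithm

We assume that the graph has no loops or parallel arcs, which can be arranged by subdividing arcs. A path $P$ is written as a word of $|P|$ vertices. For vertices $u,v$ of a cycle $C$, let $C[u,v]$ be the subpath from $u$ to $v$, and let $u^+$ and $u^-$ be the successor and predecessor of $u$. A path *lies on* $C$ if it is a subpath of $C$.

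**Escapes.** We run a depth-first search and denote the set of finished vertices by $F$. A path or cycle is *finished* if all its vertices are in $F$.

An *escape* of a finished path $P$ is a nonempty word $R$ such that $PR$ is a path and the last vertex of $R$ is its only vertex outside $F$. Let $\operatorname{Esc}(P)$ be the set of escapes, and let $A(P)$ be the set of their first vertices. If $X$ is a nonempty suffix of $P$, then $\operatorname{Esc}(P)\subseteq\operatorname{Esc}(X)$.

Just before a vertex $u$ is finished, we process every non-tree arc $ux$. If $x$ is finished, then every escape $R$ of the one-vertex path $x$ ends at a vertex $g$ on the stack. The operation Report$(xR)$ lists the cycle formed by $xR$, the tree path from $g$ to $u$, and the arc $ux$. By Lemma 3.1, the task reduces to finding these escapes, and all finished cycles have been listed by then.

**Guides and trimming.** Let $\mu(P)$ be the number of vertices of the longest suffix of $P$ that lies on a finished cycle, or $1$ if there is none. The escapes of $P$ depend only on its last $\mu(P)$ vertices (Lemma 3.3).

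Let $z$ be the last vertex of $P$. A *guide* of $P$ is a pair $(C,y)$ such that $C$ is a listed cycle and $C[y,z]$ is a suffix of $P$ with at least $\mu(P)$ vertices. Its *gap* is
$$C[z,y^-]=e_0e_1\dots e_r,\qquad e_0=z.$$
We write $P_i=Pe_1\dots e_i$.

A vertex $e$ of a finished cycle $C$ is an *exit* of $C$ if $C[e^+,e]$ has an escape. Once we learn that $e$ is not an exit, we *trim* it from $C$. This affects no other cycle through $e$. The search jumps to the last untrimmed vertex of the gap. From there it either finds an escape or trims that vertex (Lemma 4.2).

**The index.** We must also find guides quickly, and we cannot afford to scan all outgoing arcs whenever we reach a vertex. Both tasks use an index of a growing text $T$.

When a cycle $C$ is listed, we append the *block* $\#CC$ to $T$. Here $C$ is written starting from the head $x$ of the current non-tree arc, and every $\#$ is a new separator symbol. When a vertex $v$ is finished, we append $\#v\#v$. A *factor* is a contiguous subword of $T$.

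The index is a rooted tree with three kinds of *nodes*:

- the root, which is the empty word;
- the *leaves*, which are the nonempty prefixes of $T$;
- the *inner nodes*, which are the nonempty factors that occur after at least two different symbols.

The parent of a node is its longest proper suffix that is a node. A *transition* is a pair $(X,a)$ such that $X$ is a node, $a$ is a vertex, and $Xa$ is a factor. Each transition stores one occurrence of $Xa$. This structure is the suffix automaton of $T$, and it has $O(|T|)$ nodes and transitions [4].

A finished path $X$ is *complete* if $Xa$ is a factor for every $a\in A(X)$. We *mark* nodes that are known to be complete. The root is marked initially, and a new node that subdivides the edge above a marked node is marked at once.

Every node $X$ has a list $\operatorname{live}(X)$. A vertex $a$ enters it when the transition $(X,a)$ is created, and may be removed once we learn that $a\notin A(X)$. The list of a marked node therefore contains every vertex by which that node can escape.

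**Our algorithm.** Search$(P,C,y)$ reports $PR$ for every escape $R$ of $P$. Branch$(P,\ell,k,b)$ does the same for the escapes that do not start with $b$. Its leaf $\ell$ ends with the last $k$ vertices of $P$. We distinguish *prefix calls* and *test calls* of Branch.

```
Procedure Main
  run a depth-first search; when all children of u are finished:
    for each non-tree arc ux:
      if x is on the stack: list the cycle that ux closes with the tree
      else: Branch(x, a leaf ending with #x, 1, none)           // prefix call
    add u to F, append #u#u to T, and mark the node u

Procedure Search(P, C, y)                      // the gap is e_0 ... e_r
  if C is not finished:
    h := the largest index such that e_0, ..., e_h are finished
    Report(P_h e_{h+1})
  else:
    repeat
      if e_0, ..., e_r are all trimmed from C: return
      i := the largest index such that e_i is not trimmed from C
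      l := the leaf ending at the second e_i in the block of C
      Branch(P_i, l, |C[y,e_i]|, e_i^+)                         // test call
      if this call listed nothing: trim e_i from C
    until a cycle is listed
    h := i - 1
  for i := h down to 0:
    l := the leaf ending with #P_i in the first block added by this Search
    Branch(P_i, l, |P_i|, e_{i+1})                              // prefix call

Procedure Branch(P, l, k, b)
  1. Q := the deepest marked ancestor of l
  2. for each a in live(Q) other than b:                        // candidates
       X_a := Q
       while |X_a| < k and the child X of X_a towards l has a transition (X,a):
         X_a := X                                               // descent step
       j_a := min(k, |X_a|)
       C_a := the cycle whose block holds the stored occurrence of X_a a
       y_a := the vertex j_a places before a on C_a
  3. for each candidate a of step 2:
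       if a is not finished: Report(Pa)
       else if j_a < |C_a|: Search(Pa, C_a, y_a)
       if nothing was listed for a and X_a = Q: remove a from live(Q)
  4. if this is a test call and it listed a cycle:
       l := the leaf ending with #P in the first block added by this call
     mark all inner ancestors of l
```

The paths passed to these procedures are never copied. Each level of the recursion stores a single vertex or a segment of a listed cycle, and only Report expands them.

**Coins.** Every vertex of every listed cycle supplies a constant number of coins. These pay for three things:

- the calls that led to the cycle;
- the one later test call that may trim this vertex from this cycle;
- the transitions of the index, each of which pays for at most one removal and one descent step.

**Summary.** The algorithm maintains four invariants.

- **(I1)** No cycle has been listed twice. For every finished $u$, all cycles that belong to arcs leaving $u$ (see Lemma 3.1) have been listed. In particular, all finished cycles have been listed.
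- **(I2)** No vertex trimmed from a cycle is an exit of that cycle.
- **(I3)** The marked nodes are closed under taking ancestors and include the one-letter word of every finished vertex. Apart from the root, they are complete inner nodes.
- **(I4)** If $a$ has been removed from $\operatorname{live}(X)$, then $a\notin A(X)$.

*Proof of Theorem 1.1.* By Lemma 6.2, each call made by Main reports every escape of $x$ exactly once and preserves the invariants. By Observation 3.2 and Lemma 5.3, finishing a vertex also preserves them. Lemma 3.1 then shows that every cycle is listed exactly once.

The final text has length $O(n+L)$. By Lemma 6.4, the algorithm performs $O(n+m+L)$ operations besides extending $T$. Lemma 5.1 implements all of this in the stated time and space. The recursion stack adds $O(n+m)$ space, since the active calls of Branch hold candidates at distinct vertices. ∎

## 3 Preliminaries

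The *top* of a cycle is its vertex that is finished last. A cycle *belongs to* the first non-tree arc that follows its top. Every cycle belongs to exactly one arc.

**Lemma 3.1.** *Let $ux$ be a non-tree arc, and consider the moment when all children of $u$ are finished but $u$ is not. If $x$ is on the stack, then the only cycle belonging to $ux$ is the one that $ux$ closes with the tree. Otherwise $x$ is finished, and Report gives a bijection from the escapes of $x$ to the cycles belonging to $ux$.*

*Proof.* All out-neighbors of $u$ and of finished vertices have been discovered, so each of them is finished or on the stack. In particular, every escape ends on the stack.

Each cycle described in the statement consists of a tree path from some stack vertex $g$ to $u$, the arc $ux$, and finished vertices. Its top is $g$, so it belongs to $ux$. Different escapes give different cycles.

Conversely, let $C$ belong to $ux$ and have top $g$. Then $C$ contains the tree path from $g$ to $u$. It contains no other stack vertex, because those are finished after $g$. Follow $C$ from $x$ to the first unfinished vertex, which may be $x$ itself. This vertex is on the stack, so it lies on the tree path from $g$ to $u$. As $C$ is a cycle, it is $g$. ∎

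**Observation 3.2.** *For a finished path $P$, the set $A(P)$ can only shrink as $F$ grows. Hence a complete path stays complete, and a vertex that is not an exit of a finished cycle never becomes one.*

*Proof.* Cut an escape for the larger set at its first vertex outside the smaller set. ∎

**Lemma 3.3.** *Let $X$ be a nonempty suffix of a finished path $P$. Let $XR$ be a path in which only the last vertex may be unfinished, and let $a$ be the first vertex of $R$. If $R$ meets $P$, then both $Xa$ and a suffix of $P$ longer than $X$ lie on a finished cycle.*

*Consequently, if $|X|\ge\mu(P)$, then $PR$ is a path and $\operatorname{Esc}(P)=\operatorname{Esc}(X)$.*

*Proof.* Let $w$ be the first vertex of $R$ on $P$. It precedes $X$ on $P$. The suffix of $P$ starting at $w$, followed by $R$ up to $w$, is the required cycle. The consequence follows from the definition of $\mu$. ∎

## 4 Trimming cycles

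In this section, $(C,y)$ is a guide of $P$, the cycle $C$ is finished, and the gap is $e_0\dots e_r$.

**Lemma 4.1.** *Every $P_i$ is a finished path with $\mu(P_i)\le|C[y,e_i]|$. Moreover, $y$ is not immediately preceded by $y^-$ on $P$.*

*Proof.* Lemma 3.3 with $X=C[y,e_0]$ shows that $P_i$ is a path. Suppose that a suffix of $P_i$ longer than $C[y,e_i]$ lies on a finished cycle. Deleting $e_1,\dots,e_i$ gives such a suffix of $P$ longer than $C[y,e_0]$, contrary to the definition of a guide.

If $y^-$ preceded $y$ on $P$, then $C[y^-,e_0]$ would be a longer suffix of $P$ lying on $C$, which is the same contradiction. ∎

The next lemma turns a failure of the current path into a permanent fact about $C$.

**Lemma 4.2.** *If none of $e_{i+1},\dots,e_r$ is an exit of $C$, then*
$$\operatorname{Esc}(P_i)=\operatorname{Esc}(C[e_i^+,e_i]).$$
*In particular, no escape of $P_i$ starts with $e_i^+$, and $P_i$ has an escape if and only if $e_i$ is an exit.*

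*Proof.* Lemmas 3.3 and 4.1 give $\operatorname{Esc}(P_i)=\operatorname{Esc}(C[y,e_i])$. Since $C[y,e_i]$ is a suffix of $C[e_i^+,e_i]$, the inclusion $\supseteq$ follows.

Let $R$ be an escape of $P_i$, and suppose that it meets $C$. Its last vertex on $C$ is some $e_j$ with $j>i$. The part of $R$ after $e_j$ is nonempty, since $C$ is finished, and it is an escape of $C[e_j^+,e_j]$. Then $e_j$ is an exit, a contradiction. So $R$ avoids $C$ and is an escape of $C[e_i^+,e_i]$. ∎

## 5 The index of listed cycles

We use three known data structures.

- **Suffix automata** [4]. The nodes, parents and transitions of $T$ can be maintained under appending symbols with $O(|T|)$ elementary and dictionary operations in total. There are $O(|T|)$ nodes and transitions. Each appended symbol adds one leaf and subdivides at most one edge. A subdividing node receives copies of the transitions of its child.
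- **Incremental set splitting** [14]. A list supports inserting an element next to a given one, marking an element, and finding the nearest preceding marked element, in constant amortized time.
- **Interval union-find** [10]. A subset of $\{1,\dots,q\}$, initially full, supports deletions and predecessor queries in constant amortized time after $O(q)$ initialization.

With our naming of nodes by words, nodes and transitions never disappear. Furthermore, let $X$ be a node with parent $X'$. Every suffix of $X$ longer than $X'$ has its occurrences ending at the same positions as $X$. Hence such a suffix can be followed by exactly the same symbols as $X$.

**Lemma 5.1.** *The text and the index can be maintained in expected time and space $O(|T|)$. Each of the following takes constant expected amortized time:*

1. *finding a transition, or the child of a node towards a given leaf;*
2. *marking a node or finding the deepest marked ancestor of a leaf;*
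3. *trimming a vertex or finding the last untrimmed vertex of a gap;*
4. *testing whether a listed cycle is finished.*

*Proof.* A node stores its length and the end of one occurrence. A new transition stores the current position of $T$, and a copied transition keeps the position of the original. Every position stores its leaf and its block.

We index the children of a node $X$ by the symbol that precedes $X$ in the child. For the child towards a given leaf, this symbol can be read from $T$. Children and transitions are kept in hash tables [7], which gives item 1. Since the keys are pairs of integers of size $O(|T|+n)$, direct addressing in uninitialized memory [1, Exercise 2.12] is a deterministic alternative.

For item 2, we follow Breslauer and Italiano [5] and maintain an Euler tour of the tree. Each node has an opening and a closing element, and we mark both when the node is marked. Given a leaf, find the nearest marked element before it. If this element opens $X$, the answer is $X$. If it closes $X$, the answer is the parent of $X$, because the marked nodes are closed under taking ancestors.

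For item 3, keep an interval union-find structure on the positions of each cycle. A cyclic query requires at most two predecessor queries. For item 4, test whether the top of the cycle is finished. ∎

**Lemma 5.2.** *Every inner node is a path.*

*Proof.* An inner node occurs at least twice, so it contains no separator. It is therefore a single vertex or a factor of some $CC$. Suppose that it repeats a vertex. Then it has more than $|C|$ symbols and determines $C$, so it occurs only in the block of $C$. Two occurrences in this block would start $|C|$ positions apart, and they do not both fit. ∎

**Lemma 5.3.** *Every nonempty suffix of a complete path is complete. When a vertex $v$ is added to $F$, the one-vertex path $v$ is complete.*

*Proof.* Let $X$ be a suffix of a complete path $Y$, and let $R$ be an escape of $X$ with first vertex $a$. If $R$ avoids $Y$, then $a\in A(Y)$, so $Ya$ is a factor. Otherwise $Xa$ lies on a finished cycle by Lemma 3.3, and that cycle has been listed by (I1). In both cases, $Xa$ is a factor.

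Now let $R$ be an escape of the newly finished vertex $v$, with first vertex $a$. It ends at a proper ancestor $g$ of $v$. The tree path from $g$ to $v$ and the word $R$ form a cycle with top $g$. This cycle belongs to an arc leaving $v$ or a descendant of $v$, so it has been listed. Hence $va$ is a factor. ∎

The first part of the lemma shows that marking a new node above a marked one preserves (I3). By (I3) and (I4), every marked node $X$ other than the root satisfies
$$A(X)\subseteq\operatorname{live}(X). \tag{1}$$

## 6 Analysis of the recursion

Consider a call Branch$(P,\ell,k,b)$ made by Main, or by a call of Search that received a guide. It has the following properties.

- **(B1)** $P$ is a finished path, $\mu(P)\le k\le |P|$, and $\ell$ ends with the last $k$ vertices of $P$.
- **(B2)** The leaf $\ell$ has no transition other than possibly $(\ell,b)$.
- **(B3)** Every inner ancestor $X$ of $\ell$ is a finished path with $\operatorname{Esc}(P)\subseteq\operatorname{Esc}(X)$.

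Property (B1) follows from Lemmas 3.3 and 4.1. Property (B2) holds because a leaf occurs only once in $T$.

For (B3), in a prefix call the inner ancestors of $\ell$ contain no separator, so they are suffixes of $P$. In a test call they are suffixes of $C[e_i^+,e_i]$ by Lemma 5.2. There (B3) follows from (I2) and Lemma 4.2.

**Lemma 6.1.** *The candidates include all of $A(P)\setminus\{b\}$. For a finished candidate $a$, let $W$ consist of the last $j_a$ vertices of $P$.*

1. *If $a$ is on $P$, then $a$ is on $W$ and $j_a\ge|C_a|$.*
2. *Otherwise, $j_a<|C_a|$, and $(C_a,y_a)$ is a guide of $Pa$ with $C_a[y_a,a]=Wa$.*

*Proof.* The last vertex of $P$ is a marked node, so $Q$ is not the root. By (B3) and (1), we have $A(P)\subseteq A(Q)\subseteq\operatorname{live}(Q)$.

By (B2), the descent visits only inner nodes. A suffix of $\ell$ that is not a node can be followed by the same symbols as the next longer node. Hence $j_a$ is the largest $j\le k$ such that the last $j$ vertices of $P$, followed by $a$, form a factor. The word $Wa$ occurs in the block of $C_a$.

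Suppose that $a$ is on $P$, and let $W'$ be the suffix of $P$ starting at $a$. The arc to $a$ closes $W'$ into a finished cycle. Thus $|W'|\le\mu(P)\le k$, and $W'a$ is a factor by (I1). It follows that $|W'|\le j_a$. So $Wa$ repeats $a$ and has more than $|C_a|$ symbols.

If $a$ is not on $P$, then $Wa$ is a path lying on $C_a$, and so $j_a<|C_a|$. Let $W'a$ be any suffix of $Pa$ that lies on a finished cycle. Again $|W'|\le\mu(P)\le k$ and $W'a$ is a factor, so $|W'|\le j_a$. This proves $\mu(Pa)\le|Wa|$. ∎

The set $F$ does not change during the recursion. A guide computed in step 2 therefore remains a guide in step 3, although $T$ may have grown.

**Lemma 6.2.** *Search reports every escape of its path exactly once. Branch does the same for the escapes that do not start with $b$. Both preserve the invariants.*

*Proof.* We use downward induction on $|P|$, treating Branch before Search for each length. Different branches extend $P$ by different words, so no escape is reported twice.

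*Branch.* By Lemma 6.1 and induction, step 3 reports exactly the required escapes.

Suppose that $a$ is removed from $\operatorname{live}(Q)$. Then $a$ is finished, and $W$ is a suffix of $Q$ because $X_a=Q$. If $a$ is on $P$, then it is on $W$, so $a\notin A(Q)$. Otherwise Lemmas 3.3 and 6.1 give $\operatorname{Esc}(Wa)=\operatorname{Esc}(Pa)=\emptyset$, and again $a\notin A(Q)$. Thus (I4) is preserved.

Consider step 4 of a prefix call, or of a test call that listed a cycle. For every $a\in A(P)\setminus\{b\}$, some new block begins with $\#Pa$. In a prefix call, $Pb$ is a factor whenever $b$ is defined. In a test call, $b\notin A(P)$ by Lemma 4.2. Hence $P$ is complete, and the nodes being marked are suffixes of $P$.

If a test call lists nothing, then $C[e_i^+,e_i]$ has no escape by Lemma 4.2. It is therefore complete, and the nodes being marked are its suffixes. In all cases, Lemma 5.3 shows that (I3) is preserved.

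*Search.* Suppose first that $C$ is not finished. Its unfinished vertices lie in the gap, so $h$ is well defined. The word $e_1\dots e_{h+1}$ is an escape of $C[y,e_0]$, and hence of $P$ by Lemma 3.3. Every other escape follows the gap up to a unique $e_i$ with $i\le h$ and then takes a vertex other than $e_{i+1}$. The prefix call for $P_i$ reports it.

Now let $C$ be finished, and let $e_i$ be the last untrimmed vertex of the gap. By (I2) and Lemma 4.2, no escape of $P$ follows the gap beyond $e_i$, and the test call reports all escapes of $P_i$. If there are none, then $e_i$ is not an exit, so trimming it preserves (I2). If there are some, the prefix calls report the escapes that leave the gap earlier. Finally, if the whole gap is trimmed, then $P$ has no escape by Lemma 4.2 with $i=0$. ∎

We use the following fact twice. A call of Branch nested inside another has a path that properly extends the outer one. The two paths therefore end at different vertices.

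**Lemma 6.3.** *The total number of descent steps is at most the final number of transitions.*

*Proof.* Fix a call of Branch with original leaf $\ell$. Suppose that a descent step for the candidate $a$ reaches $X$. We choose a node $Y$ that is marked in step 4, and we charge the step to the transition $(Y,a)$.

If step 4 keeps the leaf $\ell$, take $Y=X$. If step 4 changes the leaf and $|X|\le k$, then $X$ is a suffix of $P$, and we again take $Y=X$.

In the remaining case, the call is a test call that listed a cycle, and $|X|>k$. Take $Y=C[y,e_i]$, the suffix of $X$ of length $k$. This word occurs after $y^-$ in the block of $C$. By Lemma 4.1, it occurs after a different symbol in the new block. So by step 4 it is an inner node and an ancestor of the new leaf. Since $Xa$ is a factor, $(Y,a)$ is a transition.

The descent continues only from nodes shorter than $k$. Hence different steps of this call are charged to different transitions, and every chosen $Y$ is a suffix of $\ell$ longer than $Q$.

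It remains to show that $Y$ is not marked before step 4. When the call starts, $Y$ is not a suffix of any marked node $Z$. Otherwise the longest common suffix of $Z$ and $\ell$ would be a marked ancestor of $\ell$ deeper than $Q$. Nested calls mark ancestors of leaves ending at other vertices. A new node is marked automatically only if it is a suffix of a marked node. Thus $Y$ is first marked in step 4 of this call, and no other call charges a transition of $Y$. ∎

**Lemma 6.4.** *Apart from extending $T$, the algorithm performs $O(n+m+L)$ elementary operations and operations from Lemma 5.1.*

*Proof.* Main takes $O(n+m)$ operations and makes at most $m$ calls. Writing out the cycles takes $O(L)$ operations.

During the processing of one non-tree arc, different calls of Branch have different paths. Consider a prefix call made by Search, or a test call that lists a cycle. Its path is an initial segment of a cycle listed for the current arc. There are at most $L$ such calls in total.

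Every other test call is followed by trimming $e_i$ from $C$. This vertex was untrimmed before the call, and no nested call trims it, since nested calls end at other vertices. So there are at most $L$ of these calls as well.

Next we count the candidates $a$ over all calls.

- If something is listed for $a$, then $Pa$ is an initial segment of a cycle listed for the current arc. These segments are distinct, which gives at most $L$ candidates.
- If nothing is listed and $X_a=Q$, then $a$ is removed from $\operatorname{live}(Q)$. This happens at most once per transition.
- Every remaining candidate makes a descent step, and Lemma 6.3 bounds the number of such steps.

Step 4 walks upwards until it meets a marked node, so it takes constant time plus the number of newly marked nodes. Each call of Search is caused by a candidate. It takes a constant number of operations, plus a constant number for each call of Branch that it makes.

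The index has $O(n+L)$ nodes and transitions, and the bound follows. ∎

## 7 Undirected graphs

We now prove Theorem 1.2. We use the union-product circuit of [8] with one additional kind of gate, which is expanded only when the enumeration reaches it. The potential is also adapted from [8]. Amortization against the number of paths in a biconnected graph was used earlier in [3].

A *network* is a multigraph $H$ with terminals $s\ne t$ such that $H+st$ is 2-connected. A single edge $st$ counts as a network. A network is *rigid* if $H+st$ is simple and 3-connected.

Every edge $e$ of a network carries a *label* $\lambda_e=(f,\gamma)$. The *fixed part* $f$ is a binary tree whose leaves are edges of the input graph, and $\gamma$ is a *gate*. One of the two parts may be empty. A gate is a product of two gates, a union of two labels, or a *rigid gate* holding a labelled rigid network. Initially, an input edge $e$ has the label $(e,\text{empty})$.

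The product of two labels joins their fixed parts and multiplies their gates, omitting empty parts. This takes constant time.

Each of these objects has a *value*, which is a polynomial in variables $x_e$, and a *potential* $\Phi$.

- A fixed part has value $\prod x_e$, taken over its leaves, and potential $1$. An empty part has value and potential $1$.
- A label or a product gate multiplies the values, and the potentials, of its two parts. A union gate adds them.
- A network, and a rigid gate holding it, has
$$\operatorname{val}(H)=\sum_{st\text{-paths }P}\ \prod_{e\in P}\operatorname{val}(\lambda_e),\qquad \Phi(H)=\sum_{e\in E(H)}\Phi(\lambda_e)-|V(H)|+2 .$$

Networks are connected, so all potentials are at least $1$.

We use the decomposition into triconnected components [13, 12] in the following form. In time $O(|E(H)|)$, one can find a sequence of replacements that reduces a network $H$ to the single edge $st$. Each replacement substitutes one edge for a subnetwork $H'$ that is rigid, or consists of two edges in series or in parallel. The non-terminal vertices of $H'$ differ from $s,t$ and have no edges outside $H'$. The subnetworks have $O(|E(H)|)$ edges in total.

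**Lemma 7.1.** *In time $O(|E(H)|)$, one can construct a label $\operatorname{Trim}(H)$ with value $\operatorname{val}(H)$ and potential at least $\Phi(H)$.*

*Proof.* Perform the replacements. Label each new edge by a product in the series case, by a union gate in the parallel case, and by a rigid gate otherwise. The new label has value $\operatorname{val}(H')$, so the value of the network is preserved.

If the new label has potential $p$, the potential of the network changes by $p-\Phi(H')$. This is zero in the parallel and rigid cases. For two edges in series with potentials $p_1,p_2$, it is $p_1p_2-(p_1+p_2-1)\ge0$. Return the label of the final edge. ∎

**Lemma 7.2.** *A rigid network $H$ can be split in linear time into networks $H_1,H_2$, both proper subgraphs of $H$, such that*
$$\operatorname{val}(H_1)+\operatorname{val}(H_2)=\operatorname{val}(H),\qquad \Phi(H_1)+\Phi(H_2)-\Phi(H)\ge |E(H)|/6 .$$

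*Proof.* Let $H$ have $p$ vertices and $q$ edges. Let $s$ be the terminal of smaller degree, and let $d\ge2$ be its degree. Partition the edges at $s$ into two nonempty sets. Let $H_i$ keep the $i$-th set and all edges not incident with $s$.

The graph $H-s$ is 2-connected, and $s$ has at least two neighbors in $H_i+st$. Hence $H_i$ is a network. Every $st$-path uses exactly one edge at $s$, which gives the first identity.

Non-terminal vertices have degree at least three, so $2q\ge2d+3(p-2)$. The terminals are nonadjacent, so $d\le q/2$. Therefore
$$\Phi(H_1)+\Phi(H_2)-\Phi(H)\ \ge\ (q-d)-(p-2)\ \ge\ \frac{q-d}{3}\ \ge\ \frac q6 .\qquad\blacksquare$$

**Lemma 7.3.** *Let $\operatorname{val}(\lambda)$ have $N$ monomials, counted with multiplicity. Then $N\ge\Phi(\lambda)$, and the monomials can be visited in time $O(N)$, each as a binary tree of edges.*

*Proof.* The procedure Visit keeps a current tree and a stack of gates, initialized from the two parts of $\lambda$. If the stack is empty, it visits the current tree. Otherwise it pops a gate and proceeds as follows.

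- For a product gate, it pushes both children and continues.
- For a union gate with labels $\lambda_1,\lambda_2$, it branches. In branch $i$, it joins the fixed part of $\lambda_i$ to the current tree, pushes the gate of $\lambda_i$ if there is one, and recurses.
- For a rigid gate $H$, it constructs $\lambda_i=\operatorname{Trim}(H_i)$ by Lemmas 7.1 and 7.2 and branches in the same way.

All changes are undone on return.

The *weight* of the stack is the number of input edges in its gates when they are fully unfolded. Every branching decreases the weight. A product step preserves it and lengthens the stack. So the procedure terminates, and by induction it visits exactly the monomials of $\operatorname{val}(\lambda)$. In particular, there are $N-1$ branchings.

Consider a state with $k$ gates on the stack that leads to $N'$ visits. We claim that it leads to at most $2N'-2-k$ product steps. This is clear for $k=0$, and a product step increases $k$ by one. At a branching, both new states have at least $k-1$ gates. By induction they lead to at most $2N'-4-2(k-1)\le 2N'-2-k$ product steps, as claimed.

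Finally, let $\Psi$ be the product of the potentials on the stack. It equals $\Phi(\lambda)$ initially and $1$ at every visit. A product step preserves $\Psi$, and a union gate splits it additively between the branches. For a rigid gate $H$, the two new values sum to at least $\Psi+|E(H)|/6$. Summing over the recursion tree gives
$$N\ \ge\ \Phi(\lambda)+\frac16\sum|E(H)|,$$
where the sum runs over all expansions of rigid gates. Each expansion takes $O(|E(H)|)$ time, so together they take $O(N)$ time. ∎

*Proof of Theorem 1.2.* For $st$-paths, we may assume that $s$ and $t$ are connected in the input graph $G$. Take the block of $G+st$ containing the added edge, and delete that edge to obtain a network $H$. The value of $H$ has one monomial for each $st$-path. Apply Lemmas 7.1 and 7.3.

For cycles, run the following procedure on every 2-connected block $H$ of $G$.

1. Choose an edge $e=st$ and compute $\operatorname{Trim}(H-e)$. Visit its product with $\lambda_e$.
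2. For each pair of parallel edges replaced in step 1, visit the product of their labels.
3. Recurse on each rigid network $H'$ replaced in step 1. It is 2-connected, being a 3-connected graph minus an edge.

To verify this, let $Z(H)$ be the sum, over all cycles of $H$, of the product of the values of their labels. Two parallel edges count as a cycle. Then
$$Z(H)=\operatorname{val}(\lambda_e)\operatorname{val}(H-e)+Z(H-e).$$
A cycle with edges both inside and outside a replaced subnetwork $H'$ crosses it by a path between its terminals. Hence replacing $H'$ by an edge decreases $Z$ by exactly $Z(H')$. Step 1 visits the first term above, and steps 2 and 3 visit all the terms $Z(H')$. So every cycle of $G$ is visited exactly once.

Apart from its visits and recursive calls, a call on $H$ takes $O(|E(H)|)$ time. For the initial calls this sums to $O(m)$. A recursive call receives a rigid network $H$, for which $2|E(H)|\ge3|V(H)|-2$. By Lemmas 7.1 and 7.3, its step 1 visits at least
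$$\Phi(H-e)\ \ge\ |E(H)|-|V(H)|+1\ \ge\ |E(H)|/3$$
cycles, and these pay for the call. The total time is $O(n+m+N)$.

Trim uses each label once, so all weights are at most $m$. Thus at most $m$ expansions of rigid gates are active at any time. The recursion in step 3 also has depth at most $m$, since it decreases the number of edges. Each level uses $O(m)$ space, which gives the space bound. ∎

## A List of symbols

| Symbol | Meaning |
|---|---|
| $K$, $L$ | Number of cycles and their total length |
| $F$ | Vertices finished by the depth-first search [16] |
| $C[u,v]$, $u^+$, $u^-$ | Subpath, successor and predecessor on a cycle |
| $\operatorname{Esc}(P)$, $A(P)$ | Escapes of $P$ and their first vertices |
| $\mu(P)$ | Number of vertices of the longest suffix of $P$ on a finished cycle |
| $(C,y)$, $e_0\dots e_r$ | A guide and its gap |
| $P_i$ | The path $Pe_1\dots e_i$ |
| $T$, $\#$ | Text of the listed cycles and its separators |
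| $\ell$, $Q$ | Leaf passed to Branch (`l` in the pseudocode) and its deepest marked ancestor |
| $\operatorname{live}(X)$ | Remaining candidates at the node $X$ |
| $\lambda_e$, $\operatorname{val}$, $\Phi$ | Label, value and potential in Section 7 |
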